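\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{assumpAL}{Assumption AL}
\newtheorem*{assumpER}{Assumption ER}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathds{1}}
\newcommand{\lcx}{\le_{\rm cx}}
\newcommand{\gcx}{\ge_{\rm cx}}

\title{A short proof of the counter-monotonic improvement theorem,
without external randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The counter-monotonic improvement theorem of Lauzier, Lin, Wakker and Wang
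replaces any nonnegative allocation by a winner-take-all allocation that is
riskier for every agent. We prove it in three short steps, using the
intermediate value theorem and the position of a convex function relative to
its chord. The proof needs no auxiliary lemmas, conditional distributions,
conditional expectations or independence. Consequently, the original assumption
of a randomization device independent of the total payoff can be dropped. The
theorem holds on every atomless probability space and, for two or more agents,
on no other.\vspace{1ex}

\noindent{\it Keywords}: Risk sharing, Counter-monotonicity, Convex order,
Jackpot allocation, Atomless probability space\vspace{1ex}

\noindent{\it JEL codes}: D81, D61, C60
\end{abstract}

\section{Introduction}

\noindent Two improvement theorems describe efficient risk sharing. For
risk-averse agents, any allocation can be improved to a comonotonic one
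\citep{LM94}. For risk-seeking agents, any nonnegative allocation can be
improved to a \emph{jackpot allocation}, in which a single agent collects the
total payoff in each state. The second result is the counter-monotonic
improvement theorem of \citet[Theorem 1]{LLWW26}, henceforth LLWW. It builds on
the description of counter-monotonicity by \citet{LLW23}, and it was used by
\citet{GRW26a,GRW26b} to solve risk sharing problems with distortion risk
measures. This paper gives a simpler proof, under a weaker assumption.

The proof of LLWW, the only one we know of, has two stages. In the first, a
uniform random variable independent of the \emph{whole allocation} selects a
winner, each agent winning with probability equal to her realized fraction of
the total. Conditional Jensen's inequality then gives the convex order. The
theorem, however, only supplies a uniform random variable independent of the
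\emph{total payoff}, and LLWW explain why this difference matters for
applications (their Online Appendix O.2). The second stage closes the gap.
Their Lemmas 1 and 2 use regular conditional distributions to build a copy of
the allocation, with the same total, together with a new uniform random
variable to which the first stage applies. Later statements of the theorem
retain the independence assumption \citep{GRW26b,S26}.

We replace both stages by one observation. Suppose that, on some event, a number
$q$ lies above every individual share and below the total. On that event, an
agent's old payoff is in $[0,q]$, whereas her payoff from any jackpot allocation
is either $0$ or larger than $q$. Thus \emph{every} jackpot allocation that
preserves her mean on the event is a mean-preserving spread for her there. The
infinitely many inequalities of convex order reduce to one equation per agent,
and the intermediate value theorem solves these equations. Countably many such
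events cover all states in which the total is actually shared.

The tools are classical. The comparison just described is an elementary case of
the cut criterion of \citet{KN63}. Dividing an event into parts of prescribed
measure is done by a moving knife, as in fair division \citep{DS61}. Using
atomlessness in place of randomization goes back to \citet{DWW51}, whose theorem
preserves finitely many integrals. In a similar spirit, \citet{NWZ24} removed
auxiliary randomization from Strassen's theorem; there the riskier variable is
given and the safer one is constructed. We invoke none of these results. Our
contribution is the choice of events that makes matching means sufficient.

Section \ref{sec:setting} fixes notation. Section \ref{sec:main} contains the
theorem with its complete proof, shows that atomlessness is necessary, and
explains what independence adds. Section \ref{sec:PO} draws a consequence for
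Pareto optimality. Supplementary proofs are in Appendix \ref{app:proofs}.

\section{Model setting}\label{sec:setting}

\noindent Payoffs are integrable random variables on a probability space
$(\Omega,\mathcal F,\p)$, identified when almost surely equal. The agents are
indexed by $[n]=\{1,\dots,n\}$. An \emph{allocation} of $X$ is a vector of $n$
payoffs with sum $X$.

\textbf{Convex order.} We write $V\lcx W$ if $\E[\phi(V)]\le\E[\phi(W)]$ for all
convex $\phi:\R\to\R$. Since $\phi$ is bounded below by an affine function,
$\phi(V)$ and $\phi(W)$ have integrable negative parts. Their expectations
therefore exist in $(-\infty,\infty]$ and can be summed over any countable
partition of $\Omega$.

\textbf{Jackpot allocations.} An allocation $(Y_1,\dots,Y_n)$ of $X\ge0$ is a
\emph{jackpot allocation} if at most one component is nonzero in each state.
Equivalently, $Y_i=X\id_{A_i}$ for a partition of $\Omega$ into events
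$A_1,\dots,A_n$. Such an allocation is nonnegative, and for $i\ne j$,
\[
(Y_i(\omega)-Y_i(\omega'))(Y_j(\omega)-Y_j(\omega'))
=-Y_i(\omega)Y_j(\omega')-Y_i(\omega')Y_j(\omega)\le0 .
\]
Nonpositivity of the left side, for all $i\ne j$ and almost all
$(\omega,\omega')$, is the definition of \emph{counter-monotonicity}. Hence
jackpot allocations are counter-monotonic.

\textbf{Assumptions.} We will use the first of the following two assumptions;
LLWW use the second, which is stronger.

\begin{assumpAL}
Some random variable $U$ on $(\Omega,\mathcal F,\p)$ is uniformly distributed on
$[0,1]$.
\end{assumpAL}

\begin{assumpER}
Assumption AL holds with $U$ independent of the total payoff $X$.
\end{assumpER}

\noindent Assumption AL is equivalent to the space being atomless
\citep[Appendix A]{FS16}. It allows $U$ to be a function of $X$.

\section{Counter-monotonic improvement}\label{sec:main}

\subsection{The theorem and its proof}

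\begin{theorem}[Counter-monotonic improvement]\label{thm:main}
Under Assumption AL, let $X_1,\dots,X_n\in L^1$ be nonnegative with sum $X$.
Then $X$ has a jackpot allocation $(Y_1,\dots,Y_n)$ such that $Y_i\gcx X_i$ for
every $i\in[n]$. In particular, $(Y_1,\dots,Y_n)$ is nonnegative and
counter-monotonic.
\end{theorem}

\noindent The conclusion is that of Theorem 1 of LLWW, with Assumption ER
weakened to AL.

\begin{proof}
\emph{Step 1: Separate the shares from the total.} Let $M=\max_{i}X_i\le X$. On
$B_0=\{M=X\}$ at most one share is nonzero, and there we set $Y_i=X_i$. List the
positive rationals as $q_1,q_2,\dots$, and let $B_k$ be the event that $q_k$ is
the first of them to satisfy
\[
M<q_k<X .
\]
The events $B_0,B_1,B_2,\dots$ partition $\Omega$.

\emph{Step 2: Match the means.} Fix $k\ge1$. Because $U$ has no point masses,
the increasing function $F(t)=\E[X\id_{B_k}\id_{\{U\le t\}}]$ is continuous. It
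runs from $F(0)=0$ to $F(1)=\sum_i\E[X_i\id_{B_k}]$. The intermediate value
theorem gives $0=t_0\le\dots\le t_n=1$ with
$F(t_i)-F(t_{i-1})=\E[X_i\id_{B_k}]$ for all $i$. On $B_k$, set
$Y_i=X\id_{\{t_{i-1}<U\le t_i\}}$. Doing so for every $k\ge1$ defines a jackpot
allocation of $X$ with $\E[Y_i\id_{B_k}]=\E[X_i\id_{B_k}]$.

\emph{Step 3: Compare with a chord.} Let $\phi$ be convex. Subtracting a
constant, assume $\phi(0)=0$, and put $c_k=\phi(q_k)/q_k$. By convexity,
$\phi(x)\le c_kx$ on $[0,q_k]$ and $\phi(x)\ge c_kx$ on
$\{0\}\cup[q_k,\infty)$. On $B_k$ with $k\ge 1$, $X_i$ lies in the first set and
$Y_i$ in the second, so
\begin{equation}\label{eq:chord}
\E[\phi(X_i)\id_{B_k}]\le c_k\E[X_i\id_{B_k}]
=c_k\E[Y_i\id_{B_k}]\le\E[\phi(Y_i)\id_{B_k}].
\end{equation}
For $k=0$ the two outer terms are equal. Summing over $k\ge0$ gives
$\E[\phi(X_i)]\le\E[\phi(Y_i)]$.
\end{proof}

The next example carries out the construction where Assumption ER fails.

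\begin{example}\label{ex:main}
Let $\Omega=(1,2)$ with Lebesgue measure, $X(\omega)=\omega$ and $X_1=X_2=X/2$.
Here $X$ reveals the state, so only constants are independent of it. Take
$U=X-1$ and $q_1=1$. Then $B_1=\Omega$, and Step 2 yields
\[
Y_1=X\id_{\{X\le s\}},\qquad Y_2=X\id_{\{X>s\}},\qquad s=\sqrt{5/2}.
\]
Both payoffs have mean $3/4$ and dominate $X/2$ in convex order, although the
winner is determined by $X$ alone.
\end{example}

As in Proposition 2 of LLWW, shifts and sign changes give the version for
one-sided bounds.

\begin{proposition}\label{prop:bounded}
Under Assumption AL, let $X_1,\dots,X_n\in L^1$ have either a common lower bound
or a common upper bound. Then their sum has a counter-monotonic allocation
$(Y_1,\dots,Y_n)$ with $Y_i\gcx X_i$ for every $i$.
\end{proposition}

\subsection{The roles of atomlessness and independence}

\noindent LLWW (Example 2) give a four-state space on which improvement is
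impossible. In fact, a single atom is an obstruction to Theorem \ref{thm:main},
so its assumption cannot be weakened.

\begin{proposition}\label{prop:sharp}
Let $n\ge2$. The conclusion of Theorem \ref{thm:main} holds for all nonnegative
$X_1,\dots,X_n\in L^1$ if and only if Assumption AL holds.
\end{proposition}

Independence does have two benefits. It gives a closed formula for the
improvement, and it allows the two allocations to be compared as random vectors.
This comparison is implicit in the proof of LLWW, and it too can be obtained
without their lemmas. We apply their lottery to the conditional means
$\E[X_i\mid X]$, that is, to the risk sharing rule of \citet{DD12}, and argue as
in Step 3 with $X$ in place of $q_k$.\footnote{LLWW use the chord from $0$ to
$X$ for another purpose, namely to verify individual optimality in their second
welfare theorem (their Theorem 4).}

\begin{proposition}\label{prop:ER}
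Under Assumption ER, let $X_1,\dots,X_n\in L^1$ be nonnegative with sum $X$. Set
$Z_0=0$, $Z_i=\E[X_1+\dots+X_i\mid X]/X$ with $0/0=0$, and
$Y_i=X\id_{\{Z_{i-1}<U\le Z_i\}}$. Then $(Y_1,\dots,Y_n)$ is a jackpot
allocation of $X$, and
\begin{equation}\label{eq:joint}
\E[\phi(X_1,\dots,X_n)]\le\E[\phi(Y_1,\dots,Y_n)]
\quad\text{for all convex }\phi:\R^n\to\R .
\end{equation}
\end{proposition}

\noindent In Example \ref{ex:main}, no jackpot allocation satisfies
\eqref{eq:joint}; see Appendix \ref{app:proofs}. Thus atomlessness suffices for
the agent-by-agent comparison, but not for the joint one.

\section{Pareto-optimal allocations for risk-seeking agents}\label{sec:PO}

\noindent Let the feasible allocations be the nonnegative allocations of a given
$X\ge0$ in $L^1$, and let each agent have preferences over her own payoff. An
agent is \emph{strictly risk seeking} if she weakly prefers $W$ to $V$ whenever
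$V\lcx W$, and strictly so if $W\lcx V$ fails in addition. A feasible allocation
is \emph{Pareto optimal} if no feasible allocation is weakly preferred by all
agents and strictly preferred by one.

Assumption AL does not mention the total payoff. Hence Theorem \ref{thm:main}
applies directly to the shares of any subgroup, which gives the following
result.

\begin{proposition}[Subgroups]\label{prop:PO}
Under Assumption AL, let $(X_1,\dots,X_n)$ be Pareto optimal and let
$S\subseteq[n]$ be a set of strictly risk-seeking agents. Then $(X_i)_{i\in S}$
is a jackpot allocation of $\sum_{i\in S}X_i$.
\end{proposition}

\noindent LLWW obtain this conclusion for expected utility maximizers under
Assumption ER (the risk-seeking part of their Theorem 3), through a further use
of their Lemma 2.

\section{Conclusion}

\noindent Once the state space is cut into events on which a constant separates
the shares from the total, counter-monotonic improvement only requires matching
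means. This proves the theorem of LLWW without auxiliary results and identifies
atomlessness as the exact condition for it. We have not examined which of their
results on competitive equilibria and rank-dependent utility remain valid
without external randomization.

\appendix
\section{Proofs of the supplementary results}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Choose $\sigma\in\{-1,1\}$ and $m\in\R$ such that $\sigma(X_i-m)\ge0$ for all
$i$. Apply Theorem \ref{thm:main} to these payoffs to obtain $(W_1,\dots,W_n)$,
and set $Y_i=m+\sigma W_i$. Then $\sum_iY_i=\sum_iX_i$. Applying the map
$x\mapsto m+\sigma x$ to all components preserves both convex order and
counter-monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Sufficiency is Theorem \ref{thm:main}. If Assumption AL fails, there is an atom
$A$: an event of positive probability whose subevents all have probability $0$
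or $\p(A)$. Let $X_1=X_2=\id_A$ and let the other shares be $0$. In any jackpot
allocation of $2\id_A$, the mean of $Y_1$ is $0$ or $2\p(A)$. However,
$Y_1\gcx X_1$ requires $\E[Y_1]=\p(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ER}]
On $\{X>0\}$ we have $0=Z_0\le\dots\le Z_n=1$, so $(Y_1,\dots,Y_n)$ is a jackpot
allocation. Each $Z_i$ is a function of $X$, and independence gives
\[
\E[Y_i\mid X]=X(Z_i-Z_{i-1})=\E[X_i\mid X].
\]
In particular the means agree, so after subtracting an affine function we may
assume $\phi\ge0=\phi(\mathbf 0)$. Let $\mathbf e_i$ be the $i$th unit vector
and $G_i=\phi(X\mathbf e_i)/X\ge0$. On $\{X>0\}$, the vector $(X_1,\dots,X_n)$
is the convex combination of the points $X\mathbf e_i$ with weights $X_i/X$.
Therefore $\phi(X_1,\dots,X_n)\le\sum_iX_iG_i$, whereas
$\phi(Y_1,\dots,Y_n)=\sum_iY_iG_i$. On $\{X=0\}$ all these terms vanish. Since
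$G_i$ is a nonnegative function of $X$, we have $\E[X_iG_i]=\E[Y_iG_i]$, and
\eqref{eq:joint} follows.
\end{proof}

\begin{proof}[Failure of \eqref{eq:joint} in Example \ref{ex:main}]
Suppose that a jackpot allocation $(Y_1,Y_2)$ satisfies \eqref{eq:joint}, and
let $D=Y_1-Y_2$, so that $|D|=X$. Fix $t\in(1,2)$. Taking
$\phi(x_1,x_2)=(x_1+x_2-t+\varepsilon(x_1-x_2))_+$ shows that
$\varepsilon\mapsto\E[(X-t+\varepsilon D)_+]$ is minimized over $\R$ at $0$.
Because $D$ is bounded and $\p(X=t)=0$, this function is differentiable at $0$,
with derivative $\int_t^2D(\omega)\,\mathrm d\omega$. This integral therefore
vanishes for every $t$. Hence $D=0$ almost surely, contradicting $|D|=X>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PO}]
Suppose that $\p(X_i>0,\,X_j>0)>0$ for distinct $i,j\in S$. Apply the
construction in Theorem \ref{thm:main} to the pair $(X_i,X_j)$, leaving the
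other shares unchanged. The new allocation is feasible, and all agents weakly
prefer it. The event $\{X_i>0,\,X_j>0\}$ is disjoint from $B_0$, so for some
$k\ge1$ we have $0<X_i<q_k$ on a subevent of $B_k$ with positive probability.
For the strictly convex function $\phi(x)=\sqrt{1+x^2}-1$, the first inequality
in \eqref{eq:chord} is then strict for this $k$. Since $0\le\phi(x)\le|x|$, all
expectations are finite, and summing gives $\E[\phi(X_i)]<\E[\phi(Y_i)]$. Agent
$i$ is strictly better off, contradicting Pareto optimality.
\end{proof}

\end{document}
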